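\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}

\title{Few distance sets in $\ell_p^n$: the order of growth for large $p$\\ and a polynomial bound uniform in $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $e_s(\ell_p^n)$ be the largest size of a subset of $\ell_p^n$ with at most $s$ distances. Chen, Gui, Tang, and Xiong bounded $e_1(\ell_p^n)$ by $2(p+1)n$ for $p\ge c(n\log n)^2$, and bounded $e_s(\ell_p^n)$ by a polynomial in $n$ for fixed $p>s/2$. For every fixed $s$ and $\delta>0$, we show that $e_s(\ell_p^n)$ has order exactly $n^s$ throughout the range $n^\delta\le p<\infty$. For all $1\le p<\infty$, we prove $e_s(\ell_p^n)\le C_s(n\log n)^s n^{(s-1)\theta}$, where $\theta=\max\{0,(p-2)/(2p^2)\}$ and $C_s$ does not depend on $p$. In particular, $e_s(\ell_p^n)=O_s(n^{17s/16})$ uniformly over all finite $p$.
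\end{abstract}

\section{Introduction}
\subsection{Background}

A subset of $n$-dimensional Euclidean space with $s$ distances has at most $\binom{n+s}{s}$ points \cite{BBS,Blokhuis}. The order $n^s$ cannot be lowered, because the $\binom ns$ vectors in $\{0,1\}^n$ with exactly $s$ ones determine at most $s$ distances.

This example works in every $\ell_p$ norm, but the proof of the upper bound does not. It rests on the polynomial method of Larman, Rogers, and Seidel \cite{LRS}, and $|x|^p$ is a polynomial only for even $p$. For those $p$, the method gives a bound of order $(pn)^s$, which deteriorates as $p$ grows. Some deterioration might be expected, since at $p=\infty$ the grid $\{0,\ldots,s\}^n$ has $s$ distances and exponentially many points. We show that, for finite $p$, the order $n^s$ is nevertheless correct once $p$ is large.

\subsection{Definitions}

For $1\le p<\infty$, the space $\ell_p^n$ is $\R^n$ with the norm $\norm{x}_p=(\sum_t|x_t|^p)^{1/p}$. We call a set an \emph{$s$-distance set} if it determines at most $s$ nonzero distances, and write $e_s(\ell_p^n)$ for the largest size of such a set in $\ell_p^n$. For $s=1$, the set is \emph{equilateral} and we write $e(\ell_p^n)$. The \emph{distance matrix} of points $x_1,\ldots,x_m$ is the matrix $D$ with $D_{ij}=\norm{x_i-x_j}_p^p$.

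We write $I$ and $J$ for the identity and all-ones matrices, $A\circ B$ for the entrywise product, and $\norm{A}_{\max}$ for the largest absolute value of an entry. A norm without a subscript is a Hilbert space norm, and $z_+=\max\{z,0\}$. Logarithms are natural. A constant such as $C_s$ depends only on its subscripts and may change from line to line.

\subsection{Previous Work and Our Results}

Our starting point is the following pair of bounds from \cite{CGTX}, which build on the approximation method of Smyth and of Alon and Pudl\'ak \cite{AP}.

\begin{thm}[Chen, Gui, Tang, and Xiong]\label{thm:old}
There is an absolute constant $c$ such that $e(\ell_p^n)\le2(p+1)n$ for $n\ge2$ and $p\ge c(n\log n)^2$. Moreover, $e_s(\ell_p^n)\le C_{p,s}\,n^{s+s(s+2)/(2p-s)}$ whenever $2p>s$.
\end{thm}

The equilateral case has advanced considerably since then. Ge, Xu, and Zhou \cite{GXZ} proved $e(\ell_p^n)\le(2k+1)n+1$ for $p\in[4k+2,4k+4]$, and $e(\ell_p^n)\le C_pn\log(2n)$ for the remaining $p$. Kusner's conjectured value $n+1$ is thus correct for $2\le p\le4$. It fails in suitable dimensions for $1<p<2$ \cite{Swanepoel} and for $p>4$ \cite{Chalmers,Xiong}. For large exponents, Chalmers and Ziegler \cite{CZ} sharpened the first part of Theorem~\ref{thm:old} to $e(\ell_p^n)=n+1$ for $p\ge\max\{6,2n(\log n)^2\}$.

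All of these later results concern a single distance. For $s\ge2$, we know of no published general improvement of the second part of Theorem~\ref{thm:old}. That bound says nothing for $2p\le s$, and its constant grows with $p$.

Our first result extends the large-$p$ theory to any number of distances. It needs $p$ to be only logarithmic in $n$, and the bound decreases with $p$.

\begin{thm}\label{thm:large}
If $s\ge1$, $n\ge2$, and $e^{48s^3}\log n\le p<\infty$, then
\[e_s(\ell_p^n)\le(8dn)^s,\qquad\text{where }d=\left\lceil\frac{16s^3\log n}{\log(p/\log n)}\right\rceil.\]
\end{thm}

If $p\ge n^\delta$ and $n$ is large, then $p/\log n\ge n^{\delta/2}$, so the theorem applies with $d\le\lceil32s^3/\delta\rceil$. Together with the lower bound $\binom ns$, this determines the order of growth.

\begin{cor}
For fixed $s\ge1$ and $\delta>0$, we have $e_s(\ell_p^n)=\Theta(n^s)$ as $n\to\infty$, uniformly for $n^\delta\le p<\infty$.
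\end{cor}

For still larger $p$, the constant can be reduced. At $s=1$, the next bound is the exact value $n+1$ found in \cite{CZ}.

\begin{thm}\label{thm:limit}
For all $n,s\ge1$, there is a $p_0$ such that $e_s(\ell_p^n)\le\frac12\big((2n+1)^s+1\big)$ for $p_0\le p<\infty$.
\end{thm}

Our third result covers every finite exponent. Set
\[\theta(p)=\frac{(p-2)_+}{2p^2},\qquad\text{so that}\qquad\theta(p)\le\min\left\{\frac1{16},\frac1{2p}\right\}.\]

\begin{thm}\label{thm:all}
For all $s\ge1$, $n\ge2$, and $1\le p<\infty$,
\[e_s(\ell_p^n)\le C_s\,(n\log n)^s\,n^{(s-1)\theta(p)}.\]
In particular, $e_s(\ell_p^n)\le C_s\,n^{17s/16}$.
\end{thm}

This improves the second part of Theorem~\ref{thm:old} in three ways. The hypothesis $2p>s$ is removed, the constant is independent of $p$, and the excess of the exponent over $s$ drops from $s(s+2)/(2p-s)$ to at most $(s-1)/(2p)+o(1)$. For $s=1$, it shows that the constant in the $n\log n$ bound of \cite{GXZ} can be taken to be absolute.

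A bound $C_sn^s$ cannot hold for all $p$. Indeed, $e(\ell_1^n)/n$ is unbounded \cite{CZ1}, and the product of $s$ copies of an equilateral set is an $s$-distance set. The natural target is therefore the following.

\begin{conj}\label{conj}
For all $s\ge1$, $n\ge2$, and $1\le p<\infty$, we have $e_s(\ell_p^n)\le C_s(n\log n)^s$.
\end{conj}

Theorem~\ref{thm:all} proves this when $s=1$, when $p\le2$, and when $p\ge\log n$. We do not prove it in general: for $s\ge2$ and a fixed $p>2$ that is not an even integer, the factor $n^{(s-1)\theta(p)}$ remains. Our last result removes that factor when the $p$-th powers of the distances have fixed rational ratios.

\begin{thm}\label{thm:integer}
Let $1\le p<\infty$, $n\ge2$, and let $H$ be a positive integer. If the distance matrix $D$ of an $s$-distance set $S\subseteq\ell_p^n$ has entries in $\{0,1,\ldots,H\}$, then $\rank D\le C_{p,H}\,n\log n$ and $|S|\le(C_{p,H}\,n\log n)^s$.
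\end{thm}

Section~\ref{sec:prelim} collects our tools. Theorems~\ref{thm:large} and~\ref{thm:limit} are proved in Section~\ref{sec:large}, Theorem~\ref{thm:all} in Section~\ref{sec:all}, and Theorem~\ref{thm:integer} in Section~\ref{sec:integer}.

\section{Preliminaries}\label{sec:prelim}

We need two standard ways of passing from an approximation to an exact rank bound, and two descriptions of the function $|x-y|^p$.

\subsection{Two Rank Lemmas}

Recall that $\rank(A\circ B)\le\rank A\cdot\rank B$. Let $\sigma_1(A)\ge\sigma_2(A)\ge\cdots$ be the singular values of $A$. Weyl's inequality gives
\begin{equation}\label{eq:weyl}
\sigma_{r+i}(A)\le\sigma_i(A-L)\qquad\text{if }\rank L\le r.
\end{equation}

\begin{lem}\label{lem:boolean}
Let $r$ be a positive integer, $B$ a matrix of zeros and ones, and $L$ a real matrix of rank at most $r$. If $\norm{B-L}_{\max}<(2r)^{-2}$, then $\rank B<2r$.
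\end{lem}
\begin{proof}
Any $2r\times2r$ submatrix of $B$ has $\sigma_1\le2r$ and, by \eqref{eq:weyl}, $\sigma_{r+1}<1/(2r)$. Its determinant is then an integer of absolute value less than $1$, so it vanishes.
\end{proof}

The \emph{factorization norm} $\gamma_2(A)$ is the infimum of $\max_i\norm{u_i}\cdot\max_j\norm{v_j}$ over all ways of writing $A_{ij}=\langle u_i,v_j\rangle$ in a Hilbert space. It is a norm, it does not increase on passing to a submatrix, and taking tensor products shows that $\gamma_2(A\circ B)\le\gamma_2(A)\gamma_2(B)$. The singular values of an $m\times m$ matrix $A$ sum to at most $m\gamma_2(A)$, because the trace norm of a product is at most the product of the Frobenius norms. Hence \eqref{eq:weyl} implies
\begin{equation}\label{eq:tail}
\sum_{i>r}\sigma_i(A)\le m\,\gamma_2(A-L)\qquad\text{if }\rank L\le r.
\end{equation}
The case $A=I$ is our second lemma.

\begin{lem}\label{lem:gamma}
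If $L$ is an $m\times m$ matrix with $\gamma_2(I-L)\le1/2$, then $m\le2\rank L$.
\end{lem}

\subsection{Approximation by Exponential Polynomials}

For large $p$, we replace polynomial approximation of $|x|^p$ by a higher-order form of the limit $(1-w/p)^p\to e^{-w}$.

\begin{lem}\label{lem:exp}
For every $p\ge1$ and every integer $d\ge1$, there is a real polynomial $Q$ of degree at most $2d-2$ such that
\[\left|(1-w/p)_+^p-e^{-w}Q(w)\right|\le(9d/p)^d\qquad\text{for all }w\ge0.\]
For $d=1$, we may take $Q=1$.
\end{lem}
\begin{proof}
For complex $z$ with $|z|w<1$, expand
\[G(z,w)=\exp\Big(-\sum_{k\ge2}\frac{w^kz^{k-1}}k\Big)=\sum_{j\ge0}c_j(w)z^j.\]
Here $c_0=1$, and $c_j$ is a polynomial of degree at most $2j$, since $k\le2(k-1)$. For $0\le w<p$, we have $(1-w/p)^p=e^{-w}G(1/p,w)$. Set $Q(w)=\sum_{j<d}c_j(w)p^{-j}$.

The error vanishes at $w=0$, so let $w>0$. On the circle $|z|=1/(2w)$, the exponent defining $G$ has absolute value at most $w/2$. Cauchy's estimate therefore gives
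\[e^{-w}|c_j(w)|p^{-j}\le e^{-w/2}(2w/p)^j.\]
If $w\le p/4$, summing over $j\ge d$ bounds the error by $2e^{-w/2}(2w/p)^d$. If $w>p/4$, we use $(1-w/p)_+^p\le e^{-w}$ to bound it by
\[e^{-w}+e^{-w/2}\sum_{j<d}2^{-j}(4w/p)^j\le3e^{-w/2}(4w/p)^d.\]
Since $w^de^{-w/2}\le(2d/e)^d$, the error in both cases is at most $3(8d/(ep))^d\le(9d/p)^d$.
\end{proof}

\subsection{The Kernel $|x-y|^p$}

Schoenberg \cite{Schoenberg} proved that $|x|^p+|y|^p-|x-y|^p$ is a positive semidefinite kernel on $\R$ for $0<p\le2$. The extension below is known as the covariance formula for higher-order fractional Brownian motion \cite{Perrin}. The underlying conditional definiteness was applied to equilateral sets in \cite{GXZ}. We include a proof.

\begin{lem}\label{lem:kernel}
Let $p>0$ and $q=\lceil p/2\rceil$, and write $\psi_k(x)=(\sgn x)^k|x|^{p-k}$. There is a map $\Phi$ from $\R$ to a real Hilbert space such that
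\begin{equation}\label{eq:kernel}
|x-y|^p=\sum_{k=0}^{q-1}(-1)^k\binom pk\left(x^k\psi_k(y)+\psi_k(x)y^k\right)+(-1)^q\langle\Phi(x),\Phi(y)\rangle.
\end{equation}
\end{lem}
\begin{proof}
Let $R_p(x,y)$ be $|x-y|^p$ minus the sum over $k$. We show by induction on $q$ that $(-1)^qR_p$ is positive semidefinite. The case $q=1$ is Schoenberg's theorem. For $p>2$, the identity $k(p-k)\binom pk=p(p-1)\binom{p-2}{k-1}$ gives $\partial_x\partial_yR_p=-p(p-1)R_{p-2}$. As $R_p$ vanishes on both axes,
\[(-1)^qR_p(x,y)=p(p-1)\,xy\int_0^1\!\!\int_0^1(-1)^{q-1}R_{p-2}(ux,vy)\,du\,dv.\]
The right side is positive semidefinite by the inductive hypothesis.
\end{proof}

\section{Bound on $s$-distance sets in $\ell_p^n$ for large $p$}\label{sec:large}

We begin by approximating the distance matrix below a chosen scale. For $d=1$, this is close to the approximation that Chalmers and Ziegler \cite{CZ} use for equilateral sets.

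\begin{lem}\label{lem:scale}
Let $D$ be the distance matrix of $x_1,\ldots,x_m\in\ell_p^n$, let $a>0$, and let $d\ge1$ be an integer. There is a symmetric matrix $M$ of rank at most $(4d-2)n$ such that
\[|M_{ij}-a^{-p}D_{ij}|\le2n(9d/p)^d\qquad\text{whenever }\norm{x_i-x_j}_p\le a.\]
If $d=1$, then $M=XY^T+YX^T$ for some $m\times n$ matrices $X$ and $Y$.
\end{lem}
\begin{proof}
Take $Q$ from Lemma~\ref{lem:exp} and put $\varphi(z)=e^{p(z-1)}Q(p(1-z))$. Then $|\varphi(z)-z_+^p|\le(9d/p)^d$ for all $z\le1$. Define
\[M_{ij}=\sum_{t=1}^n\left[\varphi\Big(\frac{x_{it}-x_{jt}}a\Big)+\varphi\Big(\frac{x_{jt}-x_{it}}a\Big)\right].\]
If $\norm{x_i-x_j}_p\le a$, all arguments of $\varphi$ lie in $[-1,1]$, and the estimate follows from $|z|^p=z_+^p+(-z)_+^p$. As a function of $x$, the expression $\varphi((x-y)/a)$ lies in the span of the functions $x^ke^{px/a}$ with $0\le k\le2d-2$. So $M$ is a matrix of rank at most $(2d-1)n$ plus its transpose.
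\end{proof}

With several distances, a new difficulty appears. Their $p$-th powers can differ by factors exponential in $p$, so an approximation at the largest scale cannot distinguish the smaller distances from zero. An approximation at a smaller scale has enormous errors at the longer distances. We erase those errors by multiplying by a matrix of zeros and ones, and use Lemma~\ref{lem:boolean} at each scale to keep the \emph{exact} rank of this matrix small.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $\lambda=p/\log n$, so $\log\lambda\ge48s^3$. Then $d\le1+\frac13\log n\le2\log n$, and $p/(9d)\ge\lambda/18\ge\sqrt\lambda$. Hence
\[d\log\frac p{9d}\ge\frac d4\log\lambda+\frac d4\log\lambda\ge12s^3d+4s^3\log n\ge4s^3\log(8dn).\]
With $\varepsilon=(8dn)^{-3s}$, this gives
\begin{equation}\label{eq:error}
2n(9d/p)^d\le\varepsilon^{s^2}.
\end{equation}

Let $x_1,\ldots,x_m$ be distinct points with distances $a_1>\cdots>a_{s'}$, where $1\le s'\le s$, and put $a_{s'+1}=0$. For $0\le k\le s'$, let $B_k$ be the matrix whose $(i,j)$ entry is $1$ if $\norm{x_i-x_j}_p\le a_{k+1}$ and $0$ otherwise. Thus $B_0=J$ and $B_{s'}=I$.

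Call $k$ a \emph{break} if $k=0$ or $a_{k+1}^p\le\varepsilon a_k^p$. We claim that
\begin{equation}\label{eq:claim}
\rank B_k\le(8dn)^k\qquad\text{for every break }k.
\end{equation}
Since $s'$ is a break, this will prove the theorem. The claim is clear for $k=0$. Assume it for a break $k<s'$, and let $l$ be the next break.

Apply Lemma~\ref{lem:scale} with $a=a_{k+1}$ to obtain $M$. For $k<u\le l$, put $\beta_u=(a_u/a)^p$. No break lies strictly between $k$ and $l$, so $\varepsilon^{s-1}\le\beta_u\le1$. Define $f(z)=\prod_{u=k+1}^l(1-z/\beta_u)$ and
\begin{equation}\label{eq:L}
L=B_k\circ(J-M/\beta_{k+1})\circ\cdots\circ(J-M/\beta_l).
\end{equation}
Each factor after $B_k$ has rank at most $4dn$. Therefore $\rank L\le r$, where $r=(8dn)^k(4dn)^{l-k}\le\frac12(8dn)^l$.

We now compare $L$ with $B_l$. Both vanish wherever $B_k$ does. At any other entry, put $z=a^{-p}D_{ij}\in[0,1]$. If $(B_l)_{ij}=0$, then $z$ is one of the $\beta_u$, and $f(z)=0$. If $(B_l)_{ij}=1$, then $z\le\varepsilon\beta_l$ because $l$ is a break, and so $|f(z)-1|\le s\varepsilon$.

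Also, $L_{ij}=f(M_{ij})$, and $|M_{ij}-z|\le\varepsilon^{s^2}$ by \eqref{eq:error}. On $[-1,2]$, the $u$-th factor of $f$ has absolute value at most $2/\beta_u$, so $|f'|\le s2^{s-1}\varepsilon^{-s(s-1)}$ there. It follows that
\[|L_{ij}-f(z)|\le s2^{s-1}\varepsilon^s\le s\varepsilon.\]
Altogether,
\[\norm{B_l-L}_{\max}\le2s\varepsilon<(8dn)^{-2s}\le(2r)^{-2}.\]
By Lemma~\ref{lem:boolean}, $\rank B_l<2r\le(8dn)^l$. This proves \eqref{eq:claim}.
\end{proof}

In the limit $p\to\infty$, we can count positive eigenvalues instead of rank, as Graham and Pollak \cite{GP} did for biclique partitions and Petrov and Pohoata \cite{PP} did for Euclidean $s$-distance sets.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Say that a symmetric matrix has \emph{type} $(b,c)$ if it has at most $b$ positive and at most $c$ negative eigenvalues. Equivalently, it is a difference of positive semidefinite matrices of ranks at most $b$ and $c$. Each type is closed under limits. The entrywise product of matrices of types $(b,c)$ and $(b',c')$ has type $(bb'+cc',bc'+cb')$.

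Fix $m\ge2$, and suppose that $\ell_p^n$ contains an $s$-distance set of size $m$ along a sequence $p\to\infty$. It suffices to show that $m\le\frac12((2n+1)^s+1)$. We keep the notation of the previous proof. Pass to a subsequence along which $s'$ and all the $B_k$ are constant and each ratio $(a_{k+1}/a_k)^p$ converges. This time, call $k$ a break if $k=0$ or this ratio tends to $0$.

For consecutive breaks $k<l$, form the matrix $L$ in \eqref{eq:L} with $d=1$. The $\beta_u$ stay bounded away from $0$, while $(a_{l+1}/a_l)^p$ and the error $18n/p$ in Lemma~\ref{lem:scale} tend to $0$. The entrywise comparison above thus shows that $L\to B_l$. Since
\[M=\tfrac12(X+Y)(X+Y)^T-\tfrac12(X-Y)(X-Y)^T,\]
each factor $J-M/\beta_u$ has type $(n+1,n)$. By induction over the breaks, starting from $B_0=J$, the matrix $B_k$ has type
\[\left(\frac{(2n+1)^k+1}2,\ \frac{(2n+1)^k-1}2\right)\]
at every break $k$. The bound follows because $B_{s'}=I$ has $m$ positive eigenvalues.
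\end{proof}

\section{Bound on $s$-distance sets in $\ell_p^n$ for $1\le p<\infty$}\label{sec:all}

The proof in \cite{CGTX} approximates each entry of the identity matrix to within $m^{-1/2}$. Lemma~\ref{lem:gamma} asks only for constant error, provided that it is measured by $\gamma_2$, and this norm behaves well under entrywise products. We therefore split the distance matrix into layers of increasing rank and decreasing factorization norm. For the rest of the paper, put
\[\rho=8n(p+\log n)\qquad\text{and}\qquad\kappa=n^{\theta(p)}\ge1.\]

\begin{lem}\label{lem:layers}
Let $p\ge1$ and $n\ge2$. The distance matrix of points $x_1,\ldots,x_m$ in the unit ball of $\ell_p^n$ can be written as $D=U+\sum_{h\ge0}D_h$, where
\[\rank U\le2pn,\quad\gamma_2(U)\le(8\kappa)^p,\quad\rank D_h\le2^h\rho,\quad\gamma_2(D_h)\le(144\cdot2^{-h})^p.\]
\end{lem}
\begin{proof}
Sum \eqref{eq:kernel} over the coordinates. This gives $D_{ij}=U_{ij}+(-1)^q\langle w_i,w_j\rangle$, where $U$ comes from the sum over $k$ and $w_i=(\Phi(x_{i1}),\ldots,\Phi(x_{in}))$. Note that $q\le p$ and
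\begin{equation}\label{eq:binom}
2\sum_{k<q}\binom pk\le2^{\lceil p\rceil+1}\le8^p.
\end{equation}

Clearly $\rank U\le2qn\le2pn$. The two terms with $k=0$ contribute the matrices $(\norm{x_i}_p^p)_{ij}$ and $(\norm{x_j}_p^p)_{ij}$, each with $\gamma_2\le1$. If $1\le k<q$, then $p>2k\ge2$, so every $x$ in the unit ball satisfies
\[\sum_t\psi_k(x_t)^2\le\sum_t|x_t|^p\le1,\qquad\sum_tx_t^{2k}\le\sum_tx_t^2\le n^{1-2/p}=\kappa^{2p}.\]
Together with \eqref{eq:binom}, this proves $\gamma_2(U)\le(8\kappa)^p$. Setting $y=x$ in \eqref{eq:kernel} also gives $\norm{\Phi(x)}^2\le8^p|x|^p$, so $\norm{w_i}^2\le8^p$.

Next we interpolate $\Phi$. To an interval $[b,b+\Delta]$, assign the nodes $\xi_k=b+k\Delta/q$ for $1\le k\le q$. For $x$ in this interval, the Lagrange interpolation weights $\lambda_k(x)$ satisfy
\[\sum_{k=1}^q|\lambda_k(x)|\le\sum_{k=1}^q\frac{q^{q-1}}{(k-1)!\,(q-k)!}=\frac{2^{q-1}q^q}{q!}\le\frac{(2e)^q}2.\]
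The signed measure $\nu=\delta_x-\sum_k\lambda_k(x)\delta_{\xi_k}$ thus has total variation at most $6^q$, and it annihilates polynomials of degree less than $q$. Integrating \eqref{eq:kernel} against $\nu$ in both variables removes the finite sum and leaves
\begin{equation}\label{eq:interp}
\Big\lVert\Phi(x)-\sum_k\lambda_k(x)\Phi(\xi_k)\Big\rVert^2=\left|\iint|y-z|^p\,d\nu(y)\,d\nu(z)\right|\le(36\Delta)^p.
\end{equation}

Let $\tau=n^{-1/p}$. Cover $[-1,1]$ by the intervals $\pm[0,\tau]$ and $\pm[2^{u-1}\tau,2^u\tau]$ for $1\le u\le\lceil(\log_2n)/p\rceil$. There are at most $4+2(\log_2n)/p$ of them, and any one that contains $x$ has length at most $\max\{|x|,\tau\}$. At level $h$, cut each interval into $2^h$ equal pieces. Let $V_h$ be the span of the vectors $\Phi(\xi)$, where $\xi$ runs over the nodes of all pieces at levels $0,\ldots,h$. Then
\[\dim V_h\le2^{h+1}q\left(4+\frac{2\log_2n}p\right)\le2^h\rho/n,\]
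and \eqref{eq:interp} gives $\dist(\Phi(x),V_h)^2\le(36\cdot2^{-h})^p(|x|^p+1/n)$ for $|x|\le1$.

Let $W_h$ be the direct sum of $n$ copies of $V_h$, and let $W_{-1}=\{0\}$. These spaces are nested, $\dim W_h\le2^h\rho$, and summing over the coordinates gives
\[\dist(w_i,W_h)^2\le2(36\cdot2^{-h})^p\qquad(h\ge0).\]
Define $D_h$ to be $(-1)^q$ times the Gram matrix of the orthogonal projections of the $w_i$ onto $W_h\cap W_{h-1}^\perp$. Since $\dist(w_i,W_h)\to0$, we have $D=U+\sum_hD_h$. The rank bound is immediate, and
\[\gamma_2(D_h)\le\max_i\dist(w_i,W_{h-1})^2\le(144\cdot2^{-h})^p,\]
where for $h=0$ we use $\norm{w_i}^2\le8^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
If $p\ge e^{48s^3}\log n$, then Theorem~\ref{thm:large} gives the bound $(16n\log n)^s$, since $d\le2\log n$. We may therefore assume that $\rho\le C_sn\log n$.

We induct on $s$. It suffices to treat a set $\{x_1,\ldots,x_m\}$ with exactly $s$ distances, scaled to be $1=a_1>\cdots>a_s$. The first case below is the clustering argument of \cite{CGTX}. It does not arise for $s=1$.

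\medskip
\textbf{Case 1.} We have $a_k>2a_{k+1}$ for some $k<s$.
\medskip

By the triangle inequality, being at distance at most $a_{k+1}$ is an equivalence relation on our set. Each class is an $(s-k)$-distance set, and a system of representatives is a $k$-distance set. By induction,
\[m\le e_k(\ell_p^n)\,e_{s-k}(\ell_p^n)\le C_s(n\log n)^s\kappa^{s-2}.\]

\medskip
\textbf{Case 2.} We have $a_k\le2a_{k+1}$ for all $k<s$, so every $a_k$ is at least $2^{1-s}$.
\medskip

Translate one point to the origin, so that Lemma~\ref{lem:layers} applies. We have
\begin{equation}\label{eq:identity}
I=(J-a_1^{-p}D)\circ\cdots\circ(J-a_s^{-p}D).
\end{equation}
Write the $k$-th factor as $\sum_{h\ge0}F_{k,h}$, where $F_{k,0}=J-a_k^{-p}(U+D_0)$ and $F_{k,h}=-a_k^{-p}D_h$ for $h\ge1$. Then $\rank F_{k,h}\le2^{h+1}\rho$ for all $h\ge0$. With $K=2^{s+7}$, we also have
\[\gamma_2(F_{k,0})\le(K\kappa)^p,\qquad\gamma_2(F_{k,h})\le(K2^{-h})^p\quad(h\ge1).\]

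Expanding \eqref{eq:identity} expresses $I$ as an absolutely convergent sum of the matrices $F_{\mathbf h}=F_{1,h_1}\circ\cdots\circ F_{s,h_s}$. If the tuple $\mathbf h$ has $v$ nonzero entries and sum $g$, then
\begin{equation}\label{eq:term}
\rank F_{\mathbf h}\le(2\rho)^s2^g,\qquad\gamma_2(F_{\mathbf h})^{1/p}\le K^s\kappa^{s-v}2^{-g}.
\end{equation}
Let $T\ge1$ be a parameter. Define $L$ to be the sum of those $F_{\mathbf h}$ for which
\[v=0,\qquad\text{or}\qquad v=1\text{ and }2^g\le T\kappa^{s-1},\qquad\text{or}\qquad v\ge2\text{ and }2^g\le T\kappa^{s-3/2}.\]

For each $g\ge1$, there are $s$ tuples with $v=1$. By \eqref{eq:term}, the retained terms with $v=1$ have total rank at most $2sT(2\rho)^s\kappa^{s-1}$, and the omitted ones satisfy $\sum\gamma_2(F_{\mathbf h})^{1/p}\le2sK^s/T$.

Terms with $v\ge2$ occur only if $s\ge2$. For each $g$, there are at most $(g+1)^s\le C_s2^{g/(2s)}$ of them. The retained ones have total rank at most
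\[C_s\rho^s\big(T\kappa^{s-3/2}\big)^{1+1/(2s)}\le C_sT^2\rho^s\kappa^{s-1},\]
and the omitted ones satisfy
\[\sum\gamma_2(F_{\mathbf h})^{1/p}\le C_s\kappa^{s-2}\big(T\kappa^{s-3/2}\big)^{-1+1/(2s)}\le C_sT^{-1/2}.\]
Here we used $(s-\frac32)(1+\frac1{2s})\le s-1$ and $(s-\frac32)(1-\frac1{2s})\ge s-2$.

Choose $T$, depending only on $s$, so that the sum of $\gamma_2(F_{\mathbf h})^{1/p}$ over all omitted terms is at most $1/2$. As $p\ge1$, this implies $\gamma_2(I-L)\le1/2$. Lemma~\ref{lem:gamma} now gives
\[m\le2\rank L\le C_s\rho^s\kappa^{s-1}\le C_s(n\log n)^sn^{(s-1)\theta(p)},\]
which finishes the induction. The final assertion of the theorem follows from $\theta(p)\le1/16$ and $(\log n)^s\le C_sn^{1/16}$.
\end{proof}

\section{Bound on $s$-distance sets with an integer distance matrix}\label{sec:integer}

The factor $\kappa^{s-1}$ arose from multiplying a small layer $D_h$ by copies of $U$, whose factorization norm can be large. If $D$ has integer entries, we can bound its exact rank before taking any products. This works because the bounds on $\gamma_2$ pass to every submatrix.

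\begin{proof}[Proof of Theorem~\ref{thm:integer}]
All constants in this proof depend only on $p$ and $H$. After translating $S$ and scaling it by $H^{-1/p}$, Lemma~\ref{lem:layers} gives $D=HU+H\sum_{h\ge0}D_h$ for the original distance matrix $D$. Choose a constant $c\ge1$ and a constant integer $h_0\ge0$ such that
\[H\sum_{h\ge0}\gamma_2(D_h)\le c,\qquad H\sum_{h>h_0}\gamma_2(D_h)\le\frac18.\]
Put $r_1=\lfloor2pn\rfloor$ and $r_2=\lceil2^{h_0+1}\rho\rceil$. These bound the ranks of $U$ and of $\sum_{h\le h_0}D_h$, and $r_2$ has order $n\log n$.

Let $N=\rank D$. We may assume $N\ge2(r_1+r_2)$, as otherwise the rank bound already holds. Take a nonsingular $N\times N$ submatrix of $D$, with singular values $\sigma_1\ge\cdots\ge\sigma_N$. The bound on its entries and \eqref{eq:tail} give
\[\sigma_1\le HN,\qquad\sum_{i>r_1}\sigma_i\le cN,\qquad\sum_{i>r_1+r_2}\sigma_i\le N/8.\]
The last sum has at least $N/2$ terms, so by the AM--GM inequality their product is at most $4^{-N/2}$. Similarly, the preceding $r_2$ singular values have product at most $(cN/r_2)^{r_2}$. The determinant is a nonzero integer, and hence
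\[1\le(HN)^{r_1}(cN/r_2)^{r_2}\,2^{-N}.\]
Write $N=yr_2$. Taking logarithms and using $r_1\le r_2$, we get
\[y\log2\le2\log y+\log(cH)+\frac{r_1}{r_2}\log r_2.\]
The last term is bounded by a constant, so $y$ is too. Thus $\rank D\le C_{p,H}\,n\log n$. Finally, \eqref{eq:identity}, written for the distances of $S$, gives $|S|\le(1+\rank D)^s$.
\end{proof}

\end{document}
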